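\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\mbb}{\mathbb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Mizohata-Takeuchi estimates in the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $E$ is the extension operator of a positively curved $C^2$
hypersurface in $\mbb R^n$ and $X$ is the X-ray transform. Bennett, Bez,
Guti\'errez, Nakamura, and Oliveira suggested that
$\sum_j (\int |Ef_j|^2 w)^p \lesssim \| Xw \|_p^p$ for orthonormal systems
$(f_j)$, and established the cases $p=1,2$. We show that this is false for
the paraboloid for every $p \geq 3$ and $n \geq 2$. For weights supported in
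a cube of side $R$, we prove it for $1 \leq p \leq 2$ with a loss of
$\log R$. We also prove the first estimate of this kind beyond $p=2$: the
restricted form, with $\| Xw \|_\infty^{p-1} \| Xw \|_1$ on the right, holds
with a loss of $R^\epsilon$ for $p \leq (3+\sqrt{5})/2$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$, $d=n-1$, and $\Omega=[0,1)^d$. Fix $\phi \in C^2(\mbb R^d)$
with $c_0 I \leq D^2\phi \leq c_0^{-1} I$ for some $c_0>0$. Writing
$e(t)=e^{2\pi i t}$ and $x=(x',x_n)$, the extension operator of the graph of
$\phi$ is
\[
Ef(x)=\int_\Omega e\big(x' \cdot \xi + x_n \phi(\xi)\big) f(\xi)\, d\xi .
\]
A \emph{weight} is a non-negative integrable function $w$ on $\mbb R^n$, and
$w(B)=\int_B w$. The X-ray transform of $w$ in the directions normal to the
graph is
\[
Xw(y,\xi)=\int w\big(y-t\nabla\phi(\xi),t\big)\,dt,
\qquad (y,\xi) \in \mbb R^d \times \Omega .
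\]
Note that $\| Xw \|_1=\| w \|_1$.

The Mizohata-Takeuchi conjecture predicted that
$\int |Ef|^2 w \lesssim \| Xw \|_\infty \| f \|_2^2$. It was disproved by
Cairo \cite{cairo}. For weights supported in a cube of side $R$, Carbery,
Iliopoulou, and Wang \cite{ciw} proved it with a loss of
$R^{(n-1)/(n+1)+\epsilon}$, and Cairo and Zhang \cite{cz} showed that this
power is sharp for some $C^2$ hypersurfaces.

Bennett, Bez, Guti\'errez, Nakamura, and Oliveira \cite{bbgno} tentatively
proposed a family of substitutes. When all the normal directions are allowed,
these read
\begin{equation}
\label{omt}
\sum_j \Big( \int |Ef_j(x)|^2 w(x)\,dx \Big)^p \lesssim \| Xw \|_p^p
\end{equation}
for orthonormal systems $(f_j)$ in $L^2(\Omega)$. They established the cases
$p=1$ and $p=2$, and recast the case of even $p$ as a co-positivity question
for tensor forms. The limiting case $p=\infty$ is the disproved conjecture.
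The problem is to find the exponents for which (\ref{omt}) survives.

Put $T_w=E^*wE$. For $p \geq 1$, the supremum of the left side of
(\ref{omt}) over all orthonormal systems is $\Tr T_w^p$. Our results are the
following three theorems.

\begin{thm}
\label{mainone}
Suppose $1 \leq p \leq 2$ and $w$ is supported in a cube of side $R \geq 2$.
Then
\[
\Tr T_w^p \lesssim (\log R) \inf_{\xi \in \Omega} \int Xw(y,\xi)^p\,dy
\leq (\log R) \| Xw \|_p^p .
\]
\end{thm}

For $\rho \geq 1$, a \emph{$\rho$-tube} is a set of the form
\[
\{ x : |x_n-t| \leq \rho, \ |x'+x_n\nabla\phi(\xi)-y| \leq \rho^{1/2} \},
\qquad \xi \in \Omega .
\]
Let $\mathcal A(w)$ be the supremum of $\rho^{-d/2} w(T)$ over all
$\rho \geq 1$ and all $\rho$-tubes $T$. Fubini's theorem gives
$\mathcal A(w) \lesssim \| Xw \|_\infty$.

\begin{thm}
\label{maintwo}
Suppose $1 \leq p \leq p_*:=(3+\sqrt 5)/2=2.618\ldots$ and $w$ is supported
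in a cube of side $R \geq 1$. Then, for every $\epsilon>0$,
\begin{equation}
\label{restricted}
\Tr T_w^p \lesssim_\epsilon R^\epsilon \mathcal A(w)^{p-1} \| w \|_1
\lesssim R^\epsilon \| Xw \|_\infty^{p-1} \| Xw \|_1 .
\end{equation}
\end{thm}

For $p>2$, combining the case $p=2$ of (\ref{omt}) with \cite{ciw} gives the
bound $\| Xw \|_\infty^{p-1}\| Xw \|_1$ only with a loss of
$R^{(p-2)(n-1)/(n+1)+\epsilon}$. We know of no earlier estimate without a
power loss for any $p>2$.

\begin{thm}
\label{mainthree}
Let $n \geq 2$.

{\rm (i)} If $\phi(\xi)=|\xi|^2$ and $3 \leq p<\infty$, then
{\rm (\ref{omt})} is false.

{\rm (ii)} If $3<p<\infty$, then there are $\phi$ as above and $\epsilon>0$
for which both {\rm (\ref{restricted})} and the local estimate
$\Tr T_w^p \lesssim R^\epsilon \| Xw \|_p^p$ are false.
\end{thm}

Part (i) rules out (\ref{omt}) for every even $p \geq 4$, and its proof is an
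explicit arithmetic construction. Part (ii) is a short deduction from
\cite{cz}. Theorems \ref{maintwo} and \ref{mainthree} place the critical
exponent for (\ref{restricted}), over all our $\phi$, in $[p_*,3]$ in every
dimension.

These results do not settle the problem completely. We do not know whether
the logarithm in Theorem \ref{mainone} can be removed for $1<p<2$, whether
(\ref{omt}) holds up to $R^\epsilon$ for $2<p \leq 3$, or whether
(\ref{restricted}) holds for $p_*<p \leq 3$.

Theorem \ref{maintwo} limits the number of independent counterexamples that
one weight can carry.

\begin{coro}
Suppose $w$ is supported in a cube of side $R \geq 1$, and $\Lambda \geq 1$.
Then $\int |Ef|^2 w \leq \Lambda \| Xw \|_\infty \| f \|_2^2$ for all $f$ in
a subspace of $L^2(\Omega)$ of codimension
$O_\epsilon(R^{n-1+\epsilon}\Lambda^{-p_*})$.
\end{coro}

\begin{proof}
Discard the eigenvectors of $T_w$ with eigenvalue above
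$\Lambda \| Xw \|_\infty$, and count them using (\ref{restricted}) and
$\| Xw \|_1 \lesssim R^{d} \| Xw \|_\infty$.
\end{proof}

The next section explains how the positive results relate to Shayya's
papers \cite{shlow} and \cite{shplane}. The remaining sections prove the
three theorems in order. Implicit constants may depend on $n$, $p$, and
$\phi$. For an operator $A$, $\| A \|$ is the operator norm and $\| A \|_p$
is the Schatten norm; see \cite{simon} for the facts we use about these.

\section{The ingredients of Theorems \ref{mainone} and \ref{maintwo}}

\subsection{The pair energy}

In \cite{shplane}, one way of measuring a weight $H$ is through the mass
that $H(y)H(z)$ gives to suitable sets of pairs $(y,z)$. For orthonormal
systems, a quantity of this type controls the Hilbert-Schmidt norm. Define
\[
\Sigma_\rho=\{ (\xi,s) : \operatorname{dist}(\xi,\Omega) \leq \rho^{-1/2},
\ |s-\phi(\xi)| \leq \rho^{-1} \}, \qquad \rho \geq 1 .
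\]

\begin{lemma}
\label{energy}
For $g \geq 0$ and $\rho \geq 1$,
\begin{equation}
\label{chords}
\rho^2 \int_{\Sigma_\rho}\int_{\Sigma_\rho} g(\zeta-\tilde\zeta)\,
d\zeta\, d\tilde\zeta \lesssim \int_{|\eta| \leq C} \frac{g(\eta)}{|\eta|}\,d\eta .
\end{equation}
Consequently, for every $h \in L^1(\mbb R^n)$,
\begin{equation}
\label{pair}
\| T_h \|_2^2 \lesssim \iint \frac{|h(x)|\,|h(z)|}{(1+|x-z|)^{d}}\,dx\,dz .
\end{equation}
\end{lemma}

\begin{proof}
We must show that
$|\Sigma_\rho \cap (\Sigma_\rho+\eta)| \lesssim \rho^{-2}|\eta|^{-1}$. This is
clear if $|\eta| \leq C/\rho$. Otherwise, a non-empty intersection forces
$|\eta'| \gtrsim |\eta|$. The function $\phi(\xi)-\phi(\xi-\eta')$ has
derivative $\gtrsim |\eta'|$ in the direction of $\eta'$, so it is within
$2/\rho$ of $\eta_n$ only for $\xi$ in a set of measure
$O((\rho|\eta|)^{-1})$. This proves (\ref{chords}).

Taking $g=|\widehat h|^2$ and letting $\rho \to \infty$ gives
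$\| T_h \|_2^2 \lesssim \int \chi(\eta)|\eta|^{-1}|\widehat h(\eta)|^2 d\eta$
for a fixed cutoff $\chi \in C_0^\infty$. The Fourier transform of
$\chi/|\eta|$ is $O((1+|x|)^{-d})$, and (\ref{pair}) follows.
\end{proof}

\subsection{Strategy of \cite{shlow} and \cite{shplane}}

Those papers first prove an easy estimate for weights of low fractal
dimension. A general weight is then multiplied by a power of the function
being estimated, so that the easy estimate applies to the product. This
improves an a priori bound. Repeating the step drives the exponent to a fixed
point and erases the initial constant.

Our proofs resemble this plan, with a Hilbert-Schmidt bound as the easy estimate. For
Theorem \ref{mainone}, we adapt the change of weight and multiply $w$ by powers of its own
potential. For Theorem \ref{maintwo}, we multiply instead by spectral
projections built from the operator being estimated. One step turns an
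estimate with exponent $p$ at scales below $R^{1/2}$ into an estimate with
exponent $3-1/p$ at scale $R$. The iteration
$1, 2, \frac52, \frac{13}{5}, \ldots$ converges to $p_*$, and we run the
argument directly at this fixed point.

Three other ideas are borrowed. The splitting of a weight into high and low
frequencies comes from \cite{gsw} and \cite{gmw}. The nested projections of
Subsection 4.3 are Cuculescu's \cite{cuculescu}. Counting eigenvalues by
splitting off a Hilbert-Schmidt part goes back to Cwikel \cite{cwikel}; see
\cite{fs} and \cite{ht} for Schatten class methods in restriction theory.

\section{Proof of Theorem \ref{mainone}}

\subsection{The auxiliary weights}

Assume $w \neq 0$, and put
\[
V(x)=\int (1+|x-z|)^{-d} w(z)\,dz, \qquad I=\int V^{p-1} w .
\]
On the support of $w$, the function $V$ is bounded above and below. For
$0 \leq \operatorname{Re} s \leq 1$, let
\[
h_s=V^{(1-s)(p-1)+s(p-2)/2}\, w .
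\]
If $\operatorname{Re} s=0$, then $\| T_{h_s} \|_1 \leq \| h_s \|_1=I$. If
$\operatorname{Re} s=1$, then (\ref{pair}) and the inequality
$2V(x)^{(p-2)/2}V(z)^{(p-2)/2} \leq V(x)^{p-2}+V(z)^{p-2}$ give
$\| T_{h_s} \|_2^2 \lesssim I$. At $s=2(p-1)/p$ we have $h_s=w$ and
$1-s/2=1/p$. Complex interpolation therefore gives
\begin{equation}
\label{wolff}
\Tr T_w^p \lesssim I .
\end{equation}

\subsection{The Mizohata-Takeuchi estimate}

On the support of $w$ we have $V(x) \lesssim \sum_r r^{-d} w(B(x,r))$, where
$r$ runs over the powers of $2$ in $[1,CR]$. Since $0 \leq p-1 \leq 1$,
\[
I \lesssim \sum_r \sum_{b} r^{-d(p-1)} w(b)^p ,
\]
where $b$ runs over the dyadic cubes of side $r$. Fix $\xi$. The function
$X(1_b w)(\cdot,\xi)$ has integral $w(b)$ and is supported in a set of measure
$O(r^d)$. By H\"older's inequality,
\[
\sum_b r^{-d(p-1)} w(b)^p \lesssim \sum_b \int X(1_bw)(y,\xi)^p dy
\leq \int Xw(y,\xi)^p dy .
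\]
Summing over $r$ and using (\ref{wolff}) proves the theorem. \qed

\section{Proof of Theorem \ref{maintwo}}

\subsection{The counting function}

For a compact self-adjoint operator $A$ and $\lambda>0$, let $N(\lambda,A)$ be
the number of eigenvalues exceeding $\lambda$. It is monotone in $A$, and
\begin{gather*}
N(\lambda+\lambda',A+A') \leq N(\lambda,A)+N(\lambda',A'), \\
N(\lambda,A) \leq \lambda^{-2}\| A \|_2^2, \qquad
N(\lambda,ZZ^*)=N(\lambda,Z^*Z).
\end{gather*}

Let $P_\rho$ be the Fourier projection onto $\Sigma_\rho$, and put
$G_\rho(w)=\rho\, w^{1/2}P_\rho w^{1/2}$, acting on $L^2(\mbb R^n)$. This is
a positive operator with trace $O(\| w \|_1)$.

Call $w$ \emph{admissible} if $\mathcal A(w) \leq 1$. Until the last paragraph
of this section, $p=p_*$, so that
\begin{equation}
\label{golden}
(3-p)(p-1)=p-2 .
\end{equation}
Let $\cD(R)$ be the least constant such that
\[
N(\lambda,G_R(w)) \leq \cD(R)\lambda^{-p}\| w \|_1
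\]
for all $\lambda>0$ and all admissible $w$ supported in a cube of side $R$.
Such weights satisfy $\| w \|_1 \lesssim R^n$, so the trace bound gives
$\cD(R) \lesssim R^{2n}$.

\begin{prop}
\label{recursion}
Let $m \geq 1$, let $K$ be a power of $2$ that is sufficiently large in terms
of $m$, and let $R=K^{2m+2}$. Then
\[
\cD(R) \lesssim_m \cD(R/K)+K^{17n}\Big(1+\max_{0 \leq k<m}\cD(K^k)\Big).
\]
\end{prop}

Fix $m$, $K$, $R$, and an admissible $w$ supported in $[0,R)^n$. In the proof
of Proposition \ref{recursion}, implicit constants may depend on $m$ but not
on $K$.

\subsection{The block-diagonal operators}

Divide $\Omega$ into dyadic cubes $\theta$ of side $R^{-1/2}$, with centers
$\xi_\theta$. For a fixed non-negative $\chi \in C_0^\infty(\mbb R^n)$ that
equals $1$ on a large ball, put
\[
m_\theta(\xi,s)=\chi\Big(R^{1/2}(\xi-\xi_\theta),\
R\big(s-\phi(\xi_\theta)-\nabla\phi(\xi_\theta)\cdot(\xi-\xi_\theta)\big)\Big).
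\]
By Taylor's theorem,
$1_{\Sigma_R} \leq \sum_\theta m_\theta^2 \lesssim 1_{\Sigma_{R/C}}$. For
every $\nu$, the convolution kernel of $m_\theta(D)$ is
\begin{equation}
\label{tails}
O_\nu\Big(R^{-d/2-1}\big(1+R^{-1}|x_n|+R^{-1/2}|y_\theta(x)|\big)^{-\nu}\Big),
\qquad y_\theta(x):=x'+x_n\nabla\phi(\xi_\theta).
\end{equation}

Let $\mathcal H$ be the space of families $c=(c_\theta)$ in $L^2(\mbb R^n)$
with $c_\theta$ supported where $y_\theta(x) \in [-C'R,C'R)^d$. Here $C'$ is
a large fixed integer, and $\| c \|^2=\sum \| c_\theta \|_2^2$. Define
\[
Uc=R^{1/2}\sum_\theta m_\theta(D)c_\theta, \qquad W=w^{1/2}U .
\]
Then $\| Uc \|_2^2 \lesssim R\| c \|^2$ and $\| Uc \|_\infty \lesssim \| c \|$.
By (\ref{tails}), the support restriction on $c_\theta$ has a negligible
effect on $[0,R)^n$, so
\begin{equation}
\label{frame}
G_R(w) \leq WW^*+1 .
\end{equation}

Fix a real Schwartz function $\psi$ with $\psi \geq 1$ on $[0,1]^n$ and with
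$\widehat\psi$ supported in a sufficiently small ball about the origin. For a
cube $b=x_b+[0,r)^n$, put
\[
\psi_b(x)=\psi((x-x_b)/r), \qquad H_b=r^{1/2}(1_bw)^{1/2}\psi_b^{-1}P_r .
\]
Then $H_bH_b^*=G_r(1_bw\psi_b^{-2})$, and the weight here is at most $1_bw$.
Hence
\begin{equation}
\label{localcount}
N(\lambda,H_bH_b^*) \leq \cD(r)\lambda^{-p}w(b).
\end{equation}

\begin{lemma}
\label{local}
If $1 \leq r \leq R/K$, then $1_bWc=r^{-1/2}H_b(\psi_bUc)$ and
$1_bWW^*1_b \lesssim H_bH_b^*$.
\end{lemma}

\begin{proof}
The Fourier transform of $\psi_bUc$ is supported in $\Sigma_r$, which gives
the identity. Every ball of radius $1/r$ meets $\Sigma_{R/C}$ in measure
$O(r^{-d}R^{-1})$. Schur's test, applied to convolution with
$\widehat{\psi_b}$, gives
$\| \psi_bUc \|_2^2 \lesssim (r/R)\| Uc \|_2^2 \lesssim r\| c \|^2$. The
inequality follows.
\end{proof}

For $0 \leq k \leq m$, let $r_k=K^k$, so that $r_m=R^{1/2}/K$. A
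\emph{$k$-cube} is a dyadic cube of side $r_k$ in $[0,R)^n$. A
\emph{$k$-cap} is a dyadic cube $\tau \subset \Omega$ of side $1/r_k$. A
\emph{$k$-box} is a product $Q=\tau \times Y$, where $\tau$ is a $k$-cap and
$Y \subset [-C'R,C'R)^d$ is a dyadic cube of side $R/r_k$.

Let $1_\tau$ be the projection on $\mathcal H$ that keeps the $c_\theta$ with
$\theta \subset \tau$. Let $1_Q$ be the projection that, in addition,
restricts each $c_\theta$ to the set where $y_\theta(x) \in Y$. There are
$O(R^d)$ $k$-boxes, their projections sum to the identity, and each is a union
of $K^{2d}$ $(k+1)$-boxes. With $\xi_\tau$ and $y_Y$ the centers of $\tau$ and
$Y$, put
\[
\widetilde Q=\{ x : |x_n| \leq 2R,\
|x'+x_n\nabla\phi(\xi_\tau)-y_Y| \leq CR/r_k \}.
\]

Let $\omega_r(x)=r^{-n}(1+|x|/r)^{-100n}$ and $w_k=w*\omega_{r_k}$. Since
$R/r_k \geq KR^{1/2}$, (\ref{tails}) shows that $U1_Qc$ is
$O_\nu(R^{-\nu}\| c \|)$ on $\{|x_n| \leq 2R\} \setminus \widetilde Q$. The
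mass of $w_k$ in $\{|x_n|>2R\}$ is $O(R^{-40n})$. Thus
\begin{equation}
\label{negligible}
\int_{\mbb R^n \setminus \widetilde Q}|U1_Qc|^2(w+w_k)
\lesssim R^{-40n}\| 1_Qc \|^2 .
\end{equation}
We define positive compact operators on $\mathcal H$ by
\[
B_k=\sum_{Q \text{ a $k$-box}} 1_QU^*w_kU1_Q .
\]

\begin{lemma}
\label{blocks}
The following hold.

{\rm (a)} $1_QW^*W1_Q \lesssim 1_QB_k1_Q$ for every $k$-box $Q$, and
$W^*W \lesssim B_0$.

{\rm (b)} $\sum_\tau \int |U1_\tau c|^2w_k \lesssim
\langle B_kc,c\rangle+\| c \|^2$, where $\tau$ runs over the $k$-caps.

{\rm (c)} $\| B_m \| \lesssim K^{2d}$, and $B_k \lesssim K^{3n}B_{k+1}$ for
$k<m$.

{\rm (d)} For $k<m$, we have $B_k \leq C_1(B_{k+1}+1)+D_k$, where
$C_1=O(1)$, $D_k$ is self-adjoint, and
\[
\| D_k \|_2^2 \lesssim Kr_k^{-d}\sum_{b \text{ a $k$-cube}} w(b)^2 .
\]
\end{lemma}

\begin{proof}
(a) The function $F=U1_Qc$ has Fourier support in a ball of radius $O(1/r_k)$.
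Hence $|F|^2 \lesssim |F|^2*\omega_{r_k}$, and
$\int|F|^2w \lesssim \int|F|^2w_k$. The second claim follows because there
are $O(1)$ $0$-boxes.

(b) For fixed $\tau$, the sets $\widetilde Q$ have bounded overlap. Apply
(\ref{negligible}).

(c) An $m$-cap contains $K^d$ cubes $\theta$, and
$\| m_\theta \|_2^2 \lesssim R^{-d/2-1}$. So, for an $m$-box $Q$,
\[
\| U1_Qc \|_\infty^2 \lesssim K^dR^{-d/2}\| 1_Qc \|^2 .
\]
Every translate of $\widetilde Q$ is covered by $O(K^d)$ $R$-tubes, so
admissibility gives $w_m(\widetilde Q) \lesssim K^dR^{d/2}$. With
(\ref{negligible}), this bounds $B_m$. The second claim follows from
$w_k \leq K^nw_{k+1}$ and Cauchy-Schwarz over the $K^{2d}$ sub-boxes of a
$k$-box.

(d) Let $v$ be obtained from $w_k$ by applying a real, even, smooth Fourier
cutoff that equals $1$ for $|\eta| \leq 1/r_{k+1}$ and vanishes for
$|\eta| \geq 2/r_{k+1}$. Then $|v| \lesssim w_{k+1}$. Put $h=w_k-v$ and
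$D_k=\sum_Q1_QU^*hU1_Q$.

Let $Q$ be a $k$-box, and let $\tau,\tau'$ be $(k+1)$-caps. By Fourier
support, $\int (U1_\tau1_Qc)\overline{(U1_{\tau'}1_Qc)}\,v$ vanishes unless
$\operatorname{dist}(\tau,\tau') \lesssim 1/r_{k+1}$. Using (b) at level
$k+1$, we get
\[
\int|U1_Qc|^2v \lesssim \sum_\tau\int|U1_\tau1_Qc|^2w_{k+1}
\lesssim \langle B_{k+1}1_Qc,1_Qc\rangle+\| 1_Qc \|^2 .
\]
Summing over $Q$ gives the operator inequality. Passing to diagonal blocks
does not increase the Hilbert-Schmidt norm, so (\ref{chords}) gives
\[
\| D_k \|_2^2 \leq \| U^*hU \|_2^2
\lesssim \int\frac{|\widehat h(\eta)|^2}{|\eta|}\,d\eta
\lesssim r_{k+1}\| w_k \|_2^2
\lesssim Kr_k^{1-n}\sum_b w(b)^2 . \qedhere
\]
\end{proof}

\subsection{The auxiliary projections}

Choose $\Theta_m \sim K^{2d}$ with $B_m \leq \Theta_m$, and put
$\Theta_k=C_1(\Theta_{k+1}+1)+1$. All the $\Theta_k$ are $O(K^{2d})$.

Let $I_m$ be the identity. For $k=m-1,\ldots,0$, let $J_k$ be the spectral
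projection of $I_{k+1}B_kI_{k+1}$ for the interval $(\Theta_k,\infty)$, and let
$I_k=I_{k+1}-J_k$. By downward induction, $I_k$ and $J_k$ are orthogonal
projections that commute with $1_Q$ for every $k$-box $Q$, and
$I_kB_kI_k \leq \Theta_k$. Also,
\begin{equation}
\label{decomp}
WW^*=WI_0W^*+\sum_{k=0}^{m-1}WJ_kW^* .
\end{equation}
Since $J_k \leq I_{k+1}$, parts (a) and (c) of Lemma \ref{blocks} give
\begin{equation}
\label{bounded}
\| WI_0 \|^2 \lesssim K^{2d}, \qquad
\| J_kB_kJ_k \| \lesssim K^{5n}, \qquad
\| WJ_k1_Q \|^2 \lesssim K^{5n}
\end{equation}
for every $k$-box $Q$.

If $c$ is a unit vector in the range of $J_k$, then
$\langle B_kc,c\rangle \geq \Theta_k$ and
$\langle B_{k+1}c,c\rangle \leq \Theta_{k+1}$. By Lemma \ref{blocks}(d),
$\langle D_kc,c\rangle \geq 1$. Therefore
$\operatorname{rank}J_k \leq \| D_k \|_2^2$. Summing over the boxes and using
(\ref{bounded}), we obtain
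\begin{equation}
\label{rank}
\| WJ_k \|_2^2 \lesssim K^{5n}\operatorname{rank}J_k
\lesssim K^{5n+1}r_k^{-d}\sum_{b \text{ a $k$-cube}} w(b)^2 .
\end{equation}

\subsection{The low-dimensional estimate}

The next proposition rests on the fact that two distant points share few
boxes.

\begin{prop}
\label{lowdim}
Let $0 \leq k<m$, and let $\Pi$ be an orthogonal projection on
$L^2(\mbb R^n)$ that commutes with $1_b$ for every $k$-cube $b$. Then, for
$\lambda \geq 1$,
\[
N(\lambda,\Pi WJ_kW^*\Pi) \lesssim \cD(R/K)\lambda^{-p}\| w \|_1
+K^{6n}\lambda^{-2}\| \Pi WJ_k \|_2^2 .
\]
\end{prop}

\begin{proof}
Write $G=\Pi WJ_kW^*\Pi$ and $r=r_k$. Divide $[0,R)^n$ into dyadic cubes $L$
of side $R/K$. Let $G_{\rm near}$ be the sum of $1_LG1_{L'}$ over the pairs
whose closures meet, and let $G_{\rm far}=G-G_{\rm near}$.

Since $G \geq 0$, Cauchy-Schwarz and Lemma \ref{local} give
\[
G_{\rm near} \leq 3^n\sum_L1_LG1_L \lesssim \sum_L\Pi H_LH_L^*\Pi .
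\]
The last sum is an orthogonal direct sum. By (\ref{localcount}),
$N(\lambda/3,G_{\rm near}) \lesssim \cD(R/K)\lambda^{-p}\| w \|_1$.

Next, $G=\sum_QZ_QZ_Q^*$, where $Z_Q=\Pi WJ_k1_Q$ and $Q$ runs over the
$k$-boxes. Define
\[
G'=\sum_{(b,\tilde b)}\ \sum_{Q}1_bZ_QZ_Q^*1_{\tilde b}.
\]
Here $(b,\tilde b)$ runs over the pairs of $k$-cubes lying in cubes $L,L'$
whose closures are disjoint, and $Q$ runs over the boxes for which
$\widetilde Q$ meets both $b$ and $\tilde b$. By (\ref{negligible}) and the
commutation hypothesis, $\| G_{\rm far}-G' \| \lesssim R^{-1}$.

We claim that each inner sum has $O(K^d)$ terms. For a given cap $\tau$,
only $O(1)$ of the sets $\widetilde Q$ meet $b$. This proves the claim if
$r \leq CK$. Suppose $r>CK$ with $C$ large, and let $z$ be the difference of
the centers of $b$ and $\tilde b$. Then $|z| \geq R/K$, and each contributing
cap satisfies
\[
|z'+z_n\nabla\phi(\xi_\tau)| \lesssim R/r .
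\]
This forces $|z_n| \gtrsim R/K$, so $\nabla\phi(\xi_\tau)$ lies in a fixed
ball of radius $O(K/r)$. Since $\nabla\phi$ is bi-Lipschitz, there are
$O(K^d)$ such caps.

By the claim and (\ref{bounded}),
\[
\| G' \|_2^2 \lesssim K^d\sum_Q\| Z_QZ_Q^* \|_2^2
\lesssim K^{6n}\sum_Q\| Z_Q \|_2^2=K^{6n}\| \Pi WJ_k \|_2^2 .
\]
Applying $N(\lambda/3,G') \leq 9\lambda^{-2}\| G' \|_2^2$ finishes the proof.
\end{proof}

\subsection{The upgrade}

\begin{proof}[Proof of Proposition \ref{recursion}]
If $\lambda \leq K^{3n}$, the trace bound gives
$N(\lambda,G_R(w)) \lesssim K^{6n}\lambda^{-p}\| w \|_1$. So let
$\lambda>K^{3n}$, and put
\[
\Lambda=\lambda^{3-p}, \qquad \mu=K^{5n+1}\Lambda/\lambda .
\]
Call a weight \emph{light at level $k$} if it gives mass at most $\mu r_k^d$
to every $k$-cube. Call it \emph{heavy at level $k$} if every $k$-cube has
mass either $0$ or more than $\mu r_k^d$.

Split $w$, along $0$-cubes, into a light and a heavy part at level $0$. Split
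each part in the same way at level $1$, and continue up to level $m-1$. A
later step keeps or deletes each earlier cube as a whole. So $w$ is a sum of
$2^m$ admissible weights, each of which is light or heavy at every level
$k<m$. The operator $G_R(w)$ has the same non-zero eigenvalues as
$RP_RwP_R$, which is linear in $w$. It therefore suffices to bound
$N(2^{-m}\lambda,G_R(\cdot))$ for each of these weights.

Call one of them $w$, and apply the preceding constructions to it. By
(\ref{frame}), (\ref{decomp}), and (\ref{bounded}), it suffices to bound
$N(\lambda_1,WJ_kW^*)$ for each $k<m$, where $\lambda_1$ is a small constant
multiple of $\lambda$. Write $r=r_k$.

\emph{The light case.} By (\ref{rank}),
$\| WJ_k \|_2^2 \lesssim K^{5n+1}\mu\| w \|_1$. Proposition \ref{lowdim}, with
$\Pi$ the identity, gives
\[
N(\lambda_1,WJ_kW^*) \lesssim \big(\cD(R/K)+K^{17n}\big)\lambda^{-p}\| w \|_1,
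\]
because $\Lambda\lambda^{-3}=\lambda^{-p}$.

\emph{The heavy case.} For each $k$-cube $b$ with $w(b)>0$, let $\Pi_b$ be the
spectral projection of $H_bH_b^*$ for $(\Lambda,\infty)$. Its range lies in
$L^2(b)$. Let $\Pi=\sum_b\Pi_b$.

We first show that $(1-\Pi)WJ_k$ is small. Heaviness gives
\[
\sum_{b\,:\,w(b)>0}\psi_b^2 \lesssim r\mu^{-1}w_k .
\]
As $\tau$ runs over the $k$-caps, the functions $\psi_bU1_\tau c$ have
boundedly overlapping Fourier supports. For $c$ in the range of $J_k$, Lemma
\ref{local}, Lemma \ref{blocks}(b), and (\ref{bounded}) now give
\begin{align*}
\| (1-\Pi)Wc \|_2^2
&\leq \frac{\Lambda}{r}\sum_{b\,:\,w(b)>0}\| \psi_bUc \|_2^2
\lesssim \frac{\Lambda}{\mu}\sum_\tau\int|U1_\tau c|^2w_k \\
&\lesssim \frac{\Lambda}{\mu}K^{5n}\| c \|^2=\frac{\lambda}{K}\| c \|^2 .
\end{align*}
For $G \geq 0$ we have $G \leq 2\Pi G\Pi+2(1-\Pi)G(1-\Pi)$. Since $K$ is
large, it follows that
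\[
N(\lambda_1,WJ_kW^*) \leq N(\lambda_1/4,\Pi WJ_kW^*\Pi).
\]

On the other hand, Lemma \ref{local} and (\ref{localcount}) give
\[
\| \Pi WJ_k \|_2^2 \leq \| \Pi W \|_2^2
\lesssim \sum_b\Tr(\Pi_bH_bH_b^*)
\lesssim \cD(r)\Lambda^{1-p}\| w \|_1 .
\]
By (\ref{golden}), $\lambda^{-2}\Lambda^{1-p}=\lambda^{-p}$. Proposition
\ref{lowdim} therefore yields
\[
N(\lambda_1,WJ_kW^*) \lesssim
\big(\cD(R/K)+K^{6n}\cD(r)\big)\lambda^{-p}\| w \|_1 . \qedhere
\]
\end{proof}

\subsection{The Mizohata-Takeuchi estimate (\ref{restricted})}

Let $\eta_0$ be the infimum of the $\eta \geq 0$ for which
$\cD(R) \lesssim_\eta R^\eta$ for all $R \geq 1$. We know that
$\eta_0 \leq 2n$.

Every large $R$ is within a factor $O_m(1)$ of some $R_1=K^{2m+2} \leq R$.
Cutting the weight into $O_m(1)$ cubes of side $R_1$ and using
$\Sigma_R \subset \Sigma_{R_1}$, we see that $\cD(R) \lesssim_m \cD(R_1)$.
Proposition \ref{recursion} now gives
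\[
\eta_0 \leq \max\Big\{ \Big(1-\frac{1}{2m+2}\Big)\eta_0,\
\frac{17n}{2m+2}+\frac{\eta_0}{2} \Big\}
\]
for every $m$. Taking $m$ large shows that $\eta_0=0$.

Finally, let $w$ be supported in a cube $b$ of side $R$. By homogeneity, we
may assume that $\mathcal A(w)=1$. The function $\psi_bEf$ has Fourier
support in $\Sigma_R$. Plancherel's theorem in $x'$ gives
$\| \psi_bEf \|_2^2 \lesssim R\| f \|_2^2$. As in Lemma \ref{local}, we get
$w^{1/2}EE^*w^{1/2} \lesssim H_bH_b^*$, and so
\[
N(\lambda,T_w) \lesssim_\epsilon R^\epsilon\lambda^{-p_*}\| w \|_1 .
\]
The eigenvalues of $T_w$ are $O(R^n)$, and their sum is $\| w \|_1$. Use the
last display for the eigenvalues above $1$, and the sum for the others. This
proves (\ref{restricted}) for $1 \leq p \leq p_*$. \qed

\section{Proof of Theorem \ref{mainthree}}

\subsection{Reduction to the plane}

Suppose $n \geq 3$ and $\phi(\xi_1,\xi'')=\phi_1(\xi_1)+|\xi''|^2$. Given a
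weight $w$ on $[-R,R]^2$ with $R \geq 1$, put
$\widetilde w(x)=w(x_1,x_n)1_{\{|x''| \leq CR\}}$. Then
\[
\| X\widetilde w \|_\infty \leq \| Xw \|_\infty, \qquad
\| X\widetilde w \|_q^q \lesssim R^{n-2}\| Xw \|_q^q \quad (1 \leq q<\infty).
\]
We claim that $\Tr T_{\widetilde w}^p \gtrsim R^{n-2}\Tr T_w^p$. Use the
orthonormal system $f_i(\xi_1)e(j\cdot\xi'')$, where the $f_i$ are the
eigenfunctions of $T_w$, $j \in \mbb Z^{n-2}$, and $|j| \leq R$.

It suffices to check that, for $|x_n| \leq R$, the extension of the second
factor has at least half of its $L^2(dx'')$ mass in $|x''| \leq CR$. To see
this, approximate $1_{[0,1)^{n-2}}$ in $L^2$ by a fixed smooth function. By
Plancherel's theorem, the resulting extension $u$ satisfies
$\| \,|x''|u \|_{L^2(dx'')} \lesssim R$. Chebyshev's inequality gives the
claim.

So it is enough to prove both parts of the theorem for $n=2$.

\subsection{The curves of Cairo and Zhang}

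We use the planar case of the main result of \cite{cz}.

\begin{alphthm}[\cite{cz}]
For every $\alpha<1/3$ there is a compact $C^2$ curve of positive curvature
with the following property. For arbitrarily large $R$, there are $f \neq 0$
and a non-zero weight $w$ supported in $B(0,R)$ such that
\[
\int|\widehat{fd\sigma}|^2w \gtrsim
R^\alpha\Big(\sup_\ell\int_\ell w\Big)\| f \|_{L^2(\sigma)}^2 .
\]
Here $\sigma$ is arc length and $\ell$ runs over all lines.
\end{alphthm}

After passing to a short arc and making an affine change of variables, the
curve is a graph of the type we consider. Since
$\| Xw \|_1 \lesssim R\| Xw \|_\infty$, we get
\[
\Tr T_w^p \geq \| T_w \|^p \gtrsim R^{\alpha p-1}\| Xw \|_\infty^{p-1}\| Xw \|_1
\geq R^{\alpha p-1}\| Xw \|_p^p .
\]
For $p>3$, choose $\alpha>1/p$. This proves part (ii).

\subsection{The weight for the parabola}

Let $\phi(\xi)=\xi^2$ and $p \geq 3$. We modify the lattice example of
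\cite{bbcrv} by a congruence condition. Let $P$ be a product of $\kappa$
distinct primes $\ell \geq 5$ with $\ell \equiv 2 \pmod 3$. Put
\[
\mathcal G_P(h)=\sum_{j \bmod P}e\Big(\frac{j^3+hj}{P}\Big), \qquad
M_P=\frac1P\sum_{h \bmod P}\Big(\frac{|\mathcal G_P(h)|^2}{P}\Big)^p .
\]
Every residue modulo such a prime is a cube, so the Chinese remainder theorem
gives $M_P=\prod_{\ell \mid P}M_\ell$.

Livn\'e \cite{livne} proved that the numbers
$\ell^{-1/2}\sum_{j \bmod \ell} e((\alpha j^3+hj)/\ell)$, with
$\alpha \not\equiv 0$ and $h$ arbitrary, become equidistributed in $[-2,2]$
for the semicircle law as $\ell \to \infty$. For our primes, $\alpha$ can be
scaled to $1$. A semicircular variable $Y$ has $\mbb E Y^2=1$ and
$\mbb E Y^4=2$, and $|Y|$ has a continuous distribution. Strict H\"older's
inequality therefore gives
\begin{equation}
\label{gain}
\lim_{\ell \to \infty}M_\ell=\mbb E|Y|^{2p}>2^{p-1}.
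\end{equation}

Let $a$ be an integer that is very large in terms of $P$. Put
\[
L=\lfloor a/8\rfloor, \qquad R=a^2PL, \qquad Z=\sum_{q \leq a}q^{2-p},
\]
and
\[
\Gamma=\{(u,s) \in \mbb Z^2 : 0 \leq u<aPL,\ 0 \leq s<L,\
3u \equiv s^2 \ (\mathrm{mod}\ P)\}.
\]
Then $\#\Gamma=aL^2$. Let $w$ be the characteristic function of the union of
the discs of radius $c$ centered at the points $(au,a^2Ps)$,
$(u,s) \in \Gamma$. Here $c$ is a small absolute constant. Below, constants do
not depend on $P$ unless this is indicated.

\subsection{The X-ray transform}

We show that
\begin{equation}
\label{xray}
\| Xw \|_p^p \lesssim 2^{\kappa(p-1)}P(L/P)^pZ+O_P(a^3).
\end{equation}

The line with parameters $(y,\xi)$ can meet the disc of $(u,s)$ only if
\[
|u+2aP\xi s-y/a| \leq 1/a .
\]
Three such points of $\Gamma$ span a triangle of area at most $L/a<1/2$, so
they are collinear.

For distinct $\gamma,\gamma' \in \Gamma$, let $\nu(\gamma,\gamma')$ be the
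number of points of $\Gamma$ on the segment joining them. If a line meets $k$
discs, then
\[
(Xw)^p \lesssim k^p \lesssim k+\sum\nu(\gamma,\gamma')^{p-2},
\]
where the sum is over the pairs of discs that it meets. The term $k$
contributes $O(a^3)$ to (\ref{xray}).

A pair that can occur has the form $\gamma'=\gamma+D(j,q)$, where
$\gcd(j,q)=1$, $D,q \geq 1$, $Dq<L$, and $|j| \lesssim aPq$. The lines meeting
both discs form a set of measure $O((a^2PqD)^{-1})$.

Fix $\gamma$, $j$, and $q$. For each $\ell \mid P$, the congruence defining
$\Gamma$ is quadratic in $D$ if $\ell \nmid q$, and is a non-degenerate linear
congruence if $\ell \mid q$. So $D$ lies in at most $2^\kappa$ residue classes
modulo $P$. The values $D<P$ contribute $O_P((a^2q)^{-1})$. If
$iP \leq D<(i+1)P$ with $i \geq 1$, then
$\nu(\gamma,\gamma') \lesssim 2^\kappa i$. These values contribute at most a
constant times
\[
\sum_{1 \leq i \leq L/(qP)}\frac{2^\kappa(2^\kappa i)^{p-2}}{a^2P^2qi}
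\lesssim \frac{2^{\kappa(p-1)}}{a^2P^2q}\Big(\frac{L}{qP}\Big)^{p-2}.
\]
Summing over the $aL^2$ points $\gamma$, the $O(aPq)$ values of $j$, and
$q \leq L$ gives (\ref{xray}).

\subsection{The orthonormal system}

Let $q \leq \sqrt a$ be coprime to $P$, and let $0 \leq b<q$ be coprime to
$q$. Choose an integer $g$ with $2gq \equiv 3b \pmod P$. Let $N'$ be the
largest multiple of $qP$ not exceeding $aP$. Put $\delta=c/R$ and
\[
\xi_j=\frac{j+b/(2q)}{aP}, \qquad 0 \leq j<N'.
\]
For $0 \leq s_0<q$ and $0 \leq h<P$, define
\[
f_{q,b,s_0,h}=(N'\delta)^{-1/2}\sum_{j}
e\Big(\frac{j^3+gj^2+(h-bs_0/q)j}{P}\Big)1_{[\xi_j,\xi_j+\delta]} .
\]
Different pairs $(q,b)$ give disjoint supports, because their points $\xi_j$
are at least $1/(2a^2P)$ apart. For fixed $(q,b)$, the integers $qh-bs_0$ are
distinct modulo $qP$. So these functions are orthonormal.

Fix one of them, $f$. Let $(u,s) \in \Gamma$ with $s=s_0+qk$ for an integer
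$k$, and let $z_0=(au,a^2Ps)$. Up to a term independent of $j$,
\[
z_0\cdot(\xi_j,\xi_j^2)=\frac{(u+bs/q)j+sj^2}{P}.
\]
Hence, for $|z-z_0| \leq c$,
\[
|Ef(z)|=(\delta/N')^{1/2}\Big|\sum_{j}
e\Big(\frac{j^3+(s+g)j^2+(u+h+bk)j}{P}\Big)\beta_j\Big|,
\]
where
\[
\beta_j=\frac1\delta\int_{\xi_j}^{\xi_j+\delta}
e\big(z\cdot(\xi,\xi^2)-z_0\cdot(\xi_j,\xi_j^2)\big)\,d\xi .
\]
For small $c$, we have $|\beta_j-1| \leq 1/2$ and
$|\beta_{j+1}-\beta_j| \lesssim 1/(aP)$.

The exponential factor has period $P$ in $j$. Completing the cube modulo $P$
shows that its sum over a period has modulus $|\mathcal G_P(h')|$, where
\[
h' \equiv u+h+bk-(s+g)^2/3 \equiv h-(2gs_0+g^2)/3 \pmod P .
\]
The second congruence uses $3u \equiv s^2$ and $2gq \equiv 3b$. In particular,
$h'$ does not depend on $(u,s)$, and $h \mapsto h'$ is a bijection modulo $P$.

Summing period by period, the sum over $j$ has modulus at least
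$(N'/2P)|\mathcal G_P(h')|-O(P)$. Since $a$ is large in terms of $P$, we get
\[
|Ef(z)|^2 \gtrsim \frac{|\mathcal G_P(h')|^2}{aLP^2}.
\]
There are $\gtrsim aL^2/q$ points of $\Gamma$ with $s \equiv s_0 \pmod q$, so
\[
\int|Ef|^2w \gtrsim \frac{L}{qP}\cdot\frac{|\mathcal G_P(h')|^2}{P}.
\]
Let $\varphi$ be Euler's function. Summing $p$th powers over $h$, $s_0$, $b$,
and $q$, we obtain
\begin{align*}
\Tr T_w^p &\gtrsim M_PP(L/P)^p
\sum_{q \leq \sqrt a,\ \gcd(q,P)=1}\varphi(q)q^{1-p} \\
&\gtrsim M_PP(L/P)^pZ\prod_{\ell \mid P}(1+1/\ell)^{-1}.
\end{align*}
The last step uses multiplicativity, the bound
$\sum_{i \geq 0}\varphi(\ell^i)\ell^{i(1-p)} \leq 1+1/\ell$, and
$\sum_{q \leq \sqrt a}\varphi(q)q^{1-p} \gtrsim Z$.

As $a \to \infty$ we have $a^3=o(a^pZ)$; when $p=3$ this holds because
$Z \sim \log a$. Comparing with (\ref{xray}), we conclude that, for large $a$,
\[
\frac{\Tr T_w^p}{\| Xw \|_p^p} \gtrsim
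\prod_{\ell \mid P}\frac{M_\ell}{2^{p-1}(1+1/\ell)} .
\]
By (\ref{gain}), the factors exceed a fixed number greater than $1$ for all
large primes $\ell \equiv 2 \pmod 3$. Taking $P$ to be a product of many such
primes makes the ratio arbitrarily large. This proves part (i). \qed

\end{document}
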